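# A CONTOUR ARGUMENT FOR PERCOLATION WITH STEPS IN AN ANNULUS

Claude

*Autonomous unpublished manuscript*

Join two points of a planar Poisson process when their distance is between $1-\varepsilon$ and $1$, and let $n_c(\varepsilon)$ be the critical mean degree of the resulting graph. Balister, Bollobás and Walters proved that $1+\varepsilon/(\pi\sqrt3)\le n_c(\varepsilon)\le 1+o(\varepsilon^{1/15})$. We give a short proof of the stronger bounds $1+\varepsilon/\pi\le n_c(\varepsilon)\le 1+O(\varepsilon^{1/10})$. The upper bound comes from one greedy exploration, a change of intensity and a count of contours. No branching process is used.

## 1. Introduction

Let $0<\varepsilon\le1$, let $A=\{x\in\mathbb R^2:1-\varepsilon\le\|x\|\le1\}$, and let $\Pi$ be a Poisson process of intensity $\lambda$ in $\mathbb R^2$. The graph $\mathcal G_A$ has vertex set $\Pi$, with $x$ adjacent to $y$ when $x-y\in A$. Its mean degree is $a=\lambda|A|$, where $|\cdot|$ denotes area. One may equally well fix the intensity at 1 and dilate the annulus until its area is $a$. Write $n_c(\varepsilon)$ for the infimum of those $a$ for which $\mathcal G_A$ has an infinite component with positive probability (equivalently, with probability 1).

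Balister, Bollobás and Walters (2004) showed that
$$1+\frac{\varepsilon}{\pi\sqrt3}\le n_c(\varepsilon)\le1+o(\varepsilon^{1/15}).$$
The limit $n_c\to1$ was found independently by Franceschetti, Booth, Cook, Meester and Bruck (2005), and Balister, Bollobás and Walters (2009) later treated general regions with small overlaps. The analogous limit for spread-out percolation is due to Penrose (1993). Bollobás, Janson and Riordan (2007) deduced that limit quickly from their theory of inhomogeneous random graphs, but their theorem does not cover the annulus.

We shall prove the following, which contains both bounds above.

THEOREM 1. *There is an absolute constant $c$ such that*
$$1+\frac{\varepsilon}{\pi}\le n_c(\varepsilon)\le1+c\,\varepsilon^{1/10}.$$
*The lower bound holds for all $0<\varepsilon\le1$, and the upper bound for all sufficiently small $\varepsilon$.*

The 2004 proof of the upper bound couples the cluster to a truncated branching random walk and uses a Brownian approximation to carry it from one block to the next. It then rebuilds the population with a second branching process and compares the blocks with oriented percolation. Here we never follow the cluster from one place to another. We grow it greedily, allowing each small square a fixed quota of points. If the growth stops, then the annuli around the points found must be almost empty of further points, except in squares whose quota is used up. Along a contour surrounding such squares, this outcome would be far more likely if the intensity were slightly lower. It is therefore very unlikely at the true intensity, and we can sum over contours as in Peierls (1936).

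Several ingredients are borrowed. Counting induced paths, limiting the number of points used in each region, and keeping these points $\sqrt\varepsilon$ apart are all ideas of Balister, Bollobás and Walters (2004). Our Lemmas 2 and 5 correspond to their geometric lemmas, and are proved here in full. Weighing the size of a finite cluster against the region that it must find empty is the idea behind the bound on critical probabilities of nonamenable graphs in Benjamini and Schramm (1996). Lemma 4 is an instance of the likelihood ratio method for stopping sets [see Zuyev (1999)], and we prove it directly.

Throughout, $X$ is a uniform random point of $A$. Its direction is uniform and independent of its length. We use the Mecke formula [see Last and Penrose (2017), Chapter 4]: if $\Pi$ is a Poisson process with bounded intensity function $g$, and $h\ge0$ is measurable, then
$$\mathbb E\sum_{\mathbf x}h(\mathbf x,\Pi\setminus\{x_1,\dots,x_n\})=\int \mathbb E\,h(\mathbf x,\Pi)\prod_{i=1}^n g(x_i)\,d\mathbf x, \tag{1}$$
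where the sum is over sequences $\mathbf x=(x_1,\dots,x_n)$ of distinct points of $\Pi$.

Section 2 contains the lower bound. Section 3 reduces the upper bound to an estimate for a single contour, Proposition 3, which is proved in Section 4.

## 2. Lower bound

The annuli around adjacent points must overlap.

LEMMA 2. *If $y\in A$, then $\mathbb P(X\in y+A)\ge\varepsilon/\pi$.*

PROOF. We may assume that $y\ne0$. Condition on $\|X\|$, and let $m\le M$ be the two numbers $\|X\|$ and $\|y\|$. The angle $\varphi$ between $X$ and $y$ is uniform on $[0,\pi]$. As $\varphi$ increases, $\|X-y\|$ increases from $M-m$ to $M+m$. It does so at rate at most $m$, as one sees by rotating the shorter vector. Since $M\in[1-\varepsilon,1]$, the interval $[M-m,M+m]$ meets $[1-\varepsilon,1]$ in length at least $\min(m,\varepsilon)\ge m\varepsilon$. Hence $X-y\in A$ for a set of angles of measure at least $\varepsilon$. □

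PROOF OF THE LOWER BOUND OF THEOREM 1. An induced path $x_0,\dots,x_n$ satisfies $x_{i+1}\in(x_i+A)\setminus(x_{i-1}+A)$ for $1\le i<n$. By Lemma 2, this region has area at most $(1-\varepsilon/\pi)|A|$. So by (1), the expected number of such paths starting in a given unit square is at most $\lambda a^n(1-\varepsilon/\pi)^{n-1}$. This tends to 0 if $a\le1+\varepsilon/\pi$. All degrees are finite, so a vertex in an infinite component starts shortest paths, and hence induced paths, of every length. Thus almost surely no unit square of the integer grid meets an infinite component. □

## 3. Upper bound

Let $K$ be a large absolute constant, let $\varepsilon$ be sufficiently small in terms of $K$, and set
$$L=\lfloor\varepsilon^{-1/10}\rfloor,\qquad N=L^4,\qquad a=1+K/L.$$
We may assume that $\varepsilon\le1/100$, $L\ge4$ and $a\le2$. Note that $N\sqrt\varepsilon\le1/L$. Our aim is to show that $n_c(\varepsilon)\le a$.

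Tile the plane with half-open squares of side $1/10$, called *cells*, and let $B$ be the closed disc of radius $\sqrt\varepsilon$ about the origin. Given a finite set $C$, call a cell *full* if it contains at least $N$ points of $C$. Define
$$U(C)=\{z\in C+A:\ z\notin C+B\text{ and the cell of }z\text{ is not full}\}.$$

The *exploration* starts from $x_0=0$. Given $x_0,\dots,x_n$, let $x_{n+1}$ be the leftmost point of $\Pi$ in $U(\{x_0,\dots,x_n\})$, and stop if there is no such point. (Almost surely there are no ties.) Each new point is adjacent to an earlier one, and the added point $x_0$ has only finitely many neighbors. So if the exploration never stops, then $\mathcal G_A$ has an infinite component.

If it does stop, let $C$ be the final set of points, including $x_0$, and let $U=U(C)$. Fullness then refers to this final set. The points of $C$ are more than $\sqrt\varepsilon$ apart, and each cell contains at most $N$ of them.

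For a finite nonempty set $\Gamma\subset\mathbb R^2$, let $\Gamma^t$ be the set of points at distance at most $t$ from $\Gamma$. For $j\ge0$, let $E(\Gamma,j)$ be the event that

(a) the exploration stops;

(b) no full cell meets $\Gamma^L$;

(c) at least $j$ full cells are contained in $\Gamma^{L+1/4}$.

PROPOSITION 3. *For all $\Gamma$ and $j$ we have $\mathbb P(E(\Gamma,j))\le e^{-KLj/32}$. Also, $\mathbb P(E(\{0\},0))\le1-1/L$.*

We first show how this gives the theorem.

PROOF OF THE UPPER BOUND OF THEOREM 1. Suppose that the exploration stops. Color a site $v$ of the lattice $\frac1{10}\mathbb Z^2$ *black* if the closed disc of radius $L$ about $v$ meets a full cell, and *white* otherwise. If the origin is white, then $E(\{0\},0)$ occurs.

If the origin is black, then its black cluster is finite. The outer boundary of this cluster is a cycle in the dual lattice surrounding the origin, and each edge of the cycle separates a black site inside from a white site outside. Let $k$ be the length of the cycle and $\Gamma$ the set of these outside sites. Then $\Gamma$ is determined by the cycle, has at least $k/4$ elements, and satisfies (b).

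Each $v\in\Gamma$ is white and has a black neighbor. Since $(1+\sqrt2)/10<1/4$, some full cell therefore lies entirely at distances between $L$ and $L+1/4$ from $v$. A given cell can serve in this way only for sites in a ring of radii $L$ and $L+1/4$ about its center. There are at most $c_1L$ such sites, for an absolute constant $c_1\ge1$. Hence $E(\Gamma,j)$ occurs with $j=\lceil k/(4c_1L)\rceil$. If $K\ge512c_1$, then
$$KLj/32\ge4\max(L,k)\ge2L+2k.$$

At most $k3^k$ dual cycles of length $k$ surround the origin. By Proposition 3, the probability that the exploration stops is thus at most
$$1-\frac1L+\sum_{k\ge1}k3^ke^{-2L-2k}\le1-\frac1L+2e^{-2L}<1.$$
It follows that $n_c(\varepsilon)\le1+K/L=1+O(\varepsilon^{1/10})$. □

## 4. Proof of Proposition 3

We need two lemmas. The first records the effect of lowering the intensity.

LEMMA 4. *Let $f:\mathbb R^2\to[0,1)$ be measurable. Put*
$$Z=\exp\Big(\lambda\int_Uf\Big)\prod_{x\in C}(1-f(x))$$
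*if the exploration stops, and $Z=0$ otherwise. Then $\mathbb EZ\le1-f(0)$.*

PROOF. Given a sequence $\mathbf x=(x_1,\dots,x_n)$ with $n\ge0$, write $U_i=U(\{x_0,\dots,x_i\})$ and
$$W=W(\mathbf x)=U_n\cup\bigcup_{i<n}\{z\in U_i:z\text{ is strictly to the left of }x_{i+1}\}.$$
Call $\mathbf x$ *feasible* if $x_i\in U_{i-1}\setminus W$ for $1\le i\le n$. This condition does not involve $\Pi$. The exploration stops with output $\mathbf x$ exactly when $\mathbf x$ is a feasible sequence of points of $\Pi$ and no other point of $\Pi$ lies in $W$. So by (1), if the exploration is run on a Poisson process with intensity function $g$, then its finite outputs have density
$$p_g(\mathbf x)=\exp\Big(-\int_Wg\Big)\prod_{i=1}^ng(x_i)$$
on the feasible sequences. Since $W\supseteq U_n$, we have
$$Z(\mathbf x)\,p_\lambda(\mathbf x)\le(1-f(0))\,p_{\lambda(1-f)}(\mathbf x).$$
Integrate over feasible $\mathbf x$ and sum over $n$. The left side gives $\mathbb EZ$, and the total mass of $p_{\lambda(1-f)}$ is at most 1. □

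The second lemma says that annuli with separated centers overlap very little. From now on, the constants implied by $O(\cdot)$ are absolute; in particular they do not depend on $K$.

LEMMA 5. *If $\|y\|\ge\sqrt\varepsilon$, then $\mathbb P(X\in y+(A\cup B))=O(\sqrt\varepsilon)$.*

PROOF. Condition on $s=\|X\|\ge0.99$. The disc $y+B$ meets the circle of radius $s$ about the origin in an arc of length $O(\sqrt\varepsilon)$, so it remains to treat $y+A$.

Let $u=\|y\|$, and let $\varphi$ be the angle between $X$ and $y$. If $X-y\in A$, then both $s^2$ and $s^2+u^2-2su\cos\varphi$ lie in $[1-2\varepsilon,1]$. Hence
$$\Big|\cos\varphi-\frac u{2s}\Big|\le\frac{2\varepsilon}u.$$
If $u\le1/2$, this confines $\cos\varphi$ to an interval of length at most $4\sqrt\varepsilon$ inside $[-1/2,1/2]$, where $\arccos$ is Lipschitz. If $u>1/2$, it confines $\cos\varphi$ to an interval of length at most $8\varepsilon$, and $\arccos$ is Hölder continuous with exponent $1/2$ on $[-1,1]$. In both cases the uniform angle $\varphi$ is confined to an interval of length $O(\sqrt\varepsilon)$. □

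PROOF OF PROPOSITION 3. Let $d(x)$ be the distance from $x$ to $\Gamma$. We shall apply Lemma 4 to
$$f(x)=L^{-3}\max\{L^2-d(x)^2,\,0\}.$$
This function is at most $1/L$, is $(2/L^2)$-Lipschitz, and vanishes outside $\Gamma^L$. Put $\bar f(x)=\mathbb Ef(x+X)$. We claim that
$$\bar f(x)\ge f(x)-\frac1{L^3}\quad\text{and}\quad\bar f(x)\ge\frac1{16L^2}\qquad\text{for }x\in\Gamma^{L+1/4}. \tag{2}$$

To see this, let $v$ be a point of $\Gamma$ nearest to $x$, and note that $f(z)\ge L^{-3}(L^2-\|z-v\|^2)$ for all $z$. The first inequality is trivial if $f(x)=0$, and otherwise follows from $\mathbb E\|x+X-v\|^2\le d(x)^2+1$. For the second, with probability at least $1/4$ the direction of $X$ is within $\pi/4$ of that of $v-x$ (any direction will do if $v=x$). In that case
$$\|x+X-v\|^2\le d(x)^2-d(x)+1\le L^2-L/4,$$
so $f(x+X)\ge1/(4L^2)$. This proves (2).

It follows that, for $x\in\Gamma^{L+1/4}$, we have $f(x)\le(1+16/L)\bar f(x)$. Therefore
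$$-\log(1-f(x))\le\frac{f(x)}{1-1/L}\le\big(1+O(1/L)\big)\bar f(x) \tag{3}$$
and
$$\sup_{x+A}f\le f(x)+2/L^2=O(\bar f(x)). \tag{4}$$

Now suppose that $E(\Gamma,j)$ occurs. The set $C'=C\cap\Gamma^{L+1/4}$ has at least $jN$ points, by (c). For $x\in C'$, let
$$V_x=(x+A)\setminus\bigcup_{y\in C\setminus\{x\}}\big(y+(A\cup B)\big).$$
The sets $V_x$ are disjoint subsets of $(C+A)\setminus(C+B)$, so they lie in $U$ except where they meet full cells. But $f$ vanishes on full cells, by (b), and it also vanishes on $C\setminus C'$. Thus
$$\log Z\ge\sum_{x\in C'}\Big(\lambda\int_{V_x}f+\log(1-f(x))\Big). \tag{5}$$

Only points $y$ within distance 2 of $x$ affect $V_x$. There are $O(N)$ of these because of the quota, and all are more than $\sqrt\varepsilon$ from $x$. By Lemma 5,
$$\lambda\,|(x+A)\setminus V_x|=O(N\sqrt\varepsilon)=O(1/L).$$
Since $\lambda\int_{x+A}f=a\bar f(x)$, it follows from (4) that
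$$\lambda\int_{V_x}f\ge\big(a-O(1/L)\big)\bar f(x).$$
Recall that $a=1+K/L$. By (3) and (2), provided $K$ is large enough, each term of (5) is at least
$$\frac{K-O(1)}L\,\bar f(x)\ge\frac K{32L^3}.$$
As $N=L^4$, we conclude that $Z\ge e^{KLj/32}$ on $E(\Gamma,j)$. Lemma 4 and Markov's inequality now give
$$\mathbb P(E(\Gamma,j))\le(1-f(0))\,e^{-KLj/32}.$$
Both assertions follow, since $f(0)=1/L$ when $\Gamma=\{0\}$. □
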